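\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\id}{id}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Hopf domains of GK-dimension two]
{Left coideals and Hopf domains of GK-dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wang, Zhang and Zhuang on Hopf
algebra domains $H$ of Gelfand-Kirillov dimension two that are finitely
generated by grouplike and skew primitive elements and satisfy
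$\Ext^1_H(k,k)=0$. The proof does not use Nichols algebras, and it removes
their hypothesis on 5th and 7th roots of unity.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

Let $k$ be an algebraically closed field of characteristic zero. Goodearl
and Zhang classified the Hopf algebra domains (Hopf domains) $H$ of
Gelfand-Kirillov dimension (GK-dimension) two with $\Ext^1_H(k,k)\neq 0$,
in \cite{GZ1} for affine $H$ and in \cite{GZ2} in general; see \cite{BZ} for
a survey. Wang, Zhang and Zhuang \cite{WZZ} then found examples
$B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ for which this Ext-group is zero
[Example \ref{ex1.1}]. Their main theorem says that there are no others
among the Hopf domains of GK-dimension two that are finitely generated by
grouplike and skew primitive elements and satisfy

\begin{enumerate}
\item[$\Omega'$:]
{\it no Hopf subalgebra is isomorphic to $A(1,q)$ with $q$ of order $5$ or $7$.}
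\end{enumerate}

\noindent
Here $A(1,q)=k\langle x^{\pm1},y\rangle/(xy-qyx)$, with $x$ grouplike and
$\Delta(y)=y\otimes1+x\otimes y$. Our goal is a simpler proof of that theorem
\cite[Theorem 0.1]{WZZ}. The hypothesis $\Omega'$ turns out to be unnecessary.

\begin{theorem}
\label{thm0.1}
Suppose that a Hopf domain $H$ of GK-dimension two is generated as an algebra
by finitely many grouplike and skew primitive elements. If $\Ext^1_H(k,k)=0$,
then $H$ is isomorphic to a Hopf algebra $B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$
in which the $\alpha_i$ are not all equal.
\end{theorem}

The proof in \cite{WZZ} uses the growth estimates of \cite{WZZ1} and the
classification of the non-PI case in \cite{WZZ2}. It then passes to a finite
dimensional quotient and goes through Heckenberger's list of rank two Nichols
algebras \cite{He}. Four cases, called $N_5,N_7,N_{10},N_{21}$, survive this
analysis, and $\Omega'$ is imposed to exclude them. Part (b) below confirms
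the conjecture in \cite[Remark 4.5]{WZZ}.

\begin{corollary}
\label{cor0.2}
\begin{enumerate}
\item
A Hopf domain of GK-dimension two that is finitely generated by grouplike and
skew primitive elements occurs either in Theorem \ref{thm0.1} or in the list
of \cite[Theorem 0.1]{GZ1}.
\item
The Hopf algebras $N_5,N_7,N_{10},N_{21}$ of \cite[Definition 4.4]{WZZ} do not
exist.
\end{enumerate}
\end{corollary}

Our proof of Theorem \ref{thm0.1} uses none of these classifications or
estimates. It rests on one observation [Lemma \ref{lem2.1}]. If $y$ is skew
primitive and the monomials $v^iy^j$ span a suitable left coideal, then
GK-dimension two forces a relation
$$v^r+v^{r-1}f_{r-1}(y)+\cdots+f_0(y)\in kh^r$$
with $h$ grouplike. One coefficient of the coproduct of this relation
determines all skew primitive elements (Section \ref{sec3}). Shifting the
relation by a character removes its right-hand side, and Tsen's theorem then
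shows that the skew primitive generators commute (Section \ref{sec4}).

Several ideas come from earlier work. The notion of a major skew primitive
element and the shape of Proposition \ref{prop3.2} are from \cite{WZZ}, and
parts of Lemma \ref{lem3.1} are known from \cite{WZZ1,WZZ}. The pencil used in
Lemma \ref{lem3.1}(c) extends the one in \cite[Lemma 3.6]{WZZ}. The closest
precedent for Lemma \ref{lem2.3} is \cite[Lemma 2.3(b)]{WZZ}, where a skew
primitive element is translated by a multiple of its weight to obtain a domain
of GK-dimension at most one. Shifting a coideal subalgebra by a character is
the method of Heckenberger and Kolb \cite{HK}. The iterated skew commutators in
Section \ref{sec4} are those of the quantum Serre relations; see \cite{AS}.

All algebras and tensor products are over $k$. We follow \cite{Mo} for Hopf
algebras and \cite{KL} for GK-dimension. Statements in \cite{WZZ} are numbered
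as in the arXiv version.

\section{Review and first reductions}
\label{sec1}

We first recall the examples and the general results to be quoted. We then
reduce to the case of an infinite cyclic group of grouplike elements.

\subsection{Review}

\begin{example}\cite[Convention 2.5]{WZZ}
\label{ex1.1}
Choose pairwise coprime integers $1<p_1<\cdots<p_s$ with $s\geq2$, and put
$\ell=p_1\cdots p_s$. Choose a positive integer $n$ prime to $\ell$, a
primitive $\ell$th root of unity $q$, and $\alpha_1,\dots,\alpha_s\in k$. Put
$M=n\ell$, $n_i=M/p_i$ and $q_i=q^{\ell/p_i}$. (The conditions on $n$ and $q$
say that $q_i$ and $q_i^{n_i}$ both have order $p_i$.) The Hopf algebra
$B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ has generators $x^{\pm1},y_1,\dots,y_s$
and relations
\begin{equation}
\label{I1.1.1}\tag{I1.1.1}
y_ix=q_ixy_i,\qquad y_iy_j=y_jy_i,\qquad
y_j^{p_j}=y_i^{p_i}+(\alpha_j-\alpha_i)(x^M-1).
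\end{equation}
The element $x$ is grouplike and $\Delta(y_i)=y_i\otimes1+x^{n_i}\otimes y_i$.
\end{example}

The following facts are classical. Part (a) comes from the Small-Warfield
theorem and Tsen's theorem. Parts (c) and (d) are needed only for
cocommutative $H$.

\begin{lemma}
\label{lem1.2}
\begin{enumerate}
\item
\cite[Lemma 4.5]{GZ1} A domain of GK-dimension at most one is commutative.
\item
\cite[Proposition 3.15]{KL} If $I$ is a nonzero ideal of a domain $A$, then
$\GKdim A/I\leq\GKdim A-1$.
\item
\cite[5.6.4, 5.6.5]{Mo} A cocommutative Hopf algebra is a smash product
$U(\fg)\#kG$. Moreover $\GKdim U(\fg)=\dim\fg$ \cite[Chapter 6]{KL}.
\item
A finitely generated torsionfree group $G\neq1$ with $\GKdim kG\leq2$ is
$\ZZ$, $\ZZ^2$ or the Klein bottle group $\ZZ\rtimes\ZZ$. Indeed, it is
virtually $\ZZ$ or $\ZZ^2$ by the theorems of Gromov and Bass
\cite[Chapter 11]{KL}, and so is a Bieberbach group of dimension one or two
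\cite{Ch}.
\end{enumerate}
\end{lemma}

From now on $H$ is a Hopf domain of GK-dimension two, generated by finitely
many grouplike and skew primitive elements. Let $G$ be its group of grouplike
elements. For $g\in G$ set
$$P_g=\{y\in H\mid\Delta(y)=y\otimes1+g\otimes y\}.$$
The elements of $P_g$ are the {\it skew primitive} elements of {\it weight}
$g$. They are killed by the counit $\epsilon$, and $P_g\cap kG=k(g-1)$. Those
outside $kG$ are {\it nontrivial}. By \cite[Lemma 5.5.1]{Mo}, $H$ is pointed,
and $G$ is generated by the grouplike generators together with the weights of
the skew primitive ones. So $G$ is finitely generated. It is torsionfree since
$H$ is a domain.

Recall that $\Ext^1_H(k,k)$ is dual to $\ker\epsilon/(\ker\epsilon)^2$. It is
therefore nonzero whenever $\epsilon$ factors through an algebra surjection
from $H$ onto $k[t]$ or $k[t^{\pm1}]$.

\begin{lemma}
\label{lem1.3}
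If $H$ is cocommutative, then $\Ext^1_H(k,k)\neq0$.
\end{lemma}

\begin{proof}
Write $H=U(\fg)\#kG$. If $G\neq1$, then $G$ maps onto $\ZZ$ by Lemma
\ref{lem1.2}(d), so $H$ maps onto $k[t^{\pm1}]$. If $G=1$, then $\dim\fg=2$.
Hence $\fg\neq[\fg,\fg]$ and $H$ maps onto $k[t]$. Both maps are Hopf algebra
maps.
\end{proof}

\subsection{Connected left coideals}

A {\it left coideal} is a subspace $V\subseteq H$ with
$\Delta(V)\subseteq H\otimes V$. We call it {\it connected} if
$V\cap G=\{1\}$. As $H$ is pointed, every nonzero left $H$-comodule contains
an element $u\neq0$ with coaction $u\mapsto t\otimes u$ for some $t\in G$.
Inside $H$ this means $u=\epsilon(u)t$. So every nonzero left coideal contains
a grouplike element.

\begin{lemma}
\label{lem1.4}
If $V$ is a connected left coideal, then the sum $\sum_{h\in G}hV$ is direct.
In particular $V\cap kG=k$.
\end{lemma}

\begin{proof}
The kernel of the sum map $\bigoplus_hhV\to H$ is a subcomodule. If it is
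nonzero, it contains some $u=(u_h)\neq0$ with coaction $t\otimes u$. Then
$u_h\in hV\cap kt$, which is zero unless $h=t$. Thus $u$ has exactly one
nonzero component and cannot lie in the kernel.
\end{proof}

\begin{lemma}
\label{lem1.5}
Let $y\in P_g$ be nontrivial.
\begin{enumerate}
\item
$k[y]$ is a polynomial ring and a connected left coideal.
\item
If $f$ is a polynomial of degree $d\geq1$ and $f(y)\in P_h+kh$, then $h=g^d$.
\item
$G$ is trivial or infinite cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $H$ is a domain and $k$ is algebraically closed, every nonscalar
element is transcendental. This applies to $y+\beta g$ for all $\beta\in k$.
Clearly $k[y]$ is a left coideal. Suppose $f(y)=h\in G$. Applying $\Delta$ and
setting $y=\beta$ in the second tensor factor gives
$f(y+\beta g)=f(\beta)h$. The left side is never zero, so $f$ has no root.
Hence $f$ is constant and $h=1$.

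(b) We have $\Delta(f(y))-h\otimes f(y)\in H\otimes1$. The coefficient of $y^d$
in the second factor is a nonzero multiple of $g^d-h$.

(c) Let $U\ni1$ be a finite dimensional subspace of $kG$. By (a) and Lemma
\ref{lem1.4}, $(N+1)\dim U^N\leq\dim(U+ky)^{2N}$ for all $N$. So
$\GKdim kG\leq1$. By Lemma \ref{lem1.2}(a), $G$ is abelian. It is finitely
generated and torsionfree, and its rank is at most one.
\end{proof}

\begin{convention}
\label{con1.6}
In Sections \ref{sec2}--\ref{sec4} we assume that $H$ is not cocommutative.
Then some nontrivial skew primitive element has weight different from $1$, so
$G=\langle x\rangle\cong\ZZ$ by Lemma \ref{lem1.5}(c). Nothing is assumed about
$\Ext^1_H(k,k)$ in these sections.
\end{convention}

\section{A monic relation and two consequences}
\label{sec2}

In this section $y\in P_g$ is a nontrivial skew primitive element.

\begin{lemma}
\label{lem2.1}
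Let $h\in G$ and $v\in H$ satisfy $\Delta(v)\in h\otimes v+H\otimes k[y]$.
Assume that $v\in P_h$ or that $yv\in kvy$. Then there are $r\geq1$ and
polynomials $f_0,\dots,f_{r-1}$ such that
\begin{equation}
\label{I2.1.1}\tag{I2.1.1}
R:=v^r+\sum_{i<r}v^if_i(y)\in kh^r,
\end{equation}
and such that the monomials $v^iy^j$ with $0\leq i<r$ and $j\geq0$ are linearly
independent.
\end{lemma}

\begin{proof}
Put $W_i=k[y]+vk[y]+\cdots+v^ik[y]$. Under either assumption,
$$\Delta(v^i)\in h^i\otimes v^i+H\otimes W_{i-1}\qquad(i\geq1).$$
So each $W_i$ is a left coideal, and $h^ia\mapsto v^ia$ (for $a\in k[y]$)
defines a comodule map $h^ik[y]\to H/W_{i-1}$.

Suppose that for no $r\geq1$ there is a relation
\begin{equation}
\label{I2.1.2}\tag{I2.1.2}
v^ra\in W_{r-1}+kt\qquad\text{with } 0\neq a\in k[y],\ t\in G.
\end{equation}
Then all $v^iy^j$ are linearly independent, and their span is a connected left
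coideal by Lemma \ref{lem1.5}(a). By Lemma \ref{lem1.4}, all $x^mv^iy^j$ are
linearly independent. This gives $\GKdim H\geq3$, a contradiction.

Take a relation \eqref{I2.1.2} with $r$ minimal. Minimality gives the asserted
linear independence. The kernel of the comodule map
$h^rk[y]\to H/(W_{r-1}+kt)$ is a nonzero left coideal, so it contains a
grouplike element. The only one in $h^rk[y]$ is $h^r$. Therefore
$v^r\in W_{r-1}+kt$. If $v^r\in W_{r-1}$, we are done. Otherwise $v^r$ and $t$
span the same one-dimensional subcomodule of $H/W_{r-1}$, and comparing
coactions gives $t=h^r$.
\end{proof}

Both consequences use the identity $\Delta(R)=h^r\otimes R$.

\begin{lemma}
\label{lem2.2}
For every $v\in P_h$ there is an $r\geq1$ such that
$$\sum_{i=0}^{r-1}h^{-i}vh^i\in k[y]+kh.$$
\end{lemma}

\begin{proof}
Take $R$ as in \eqref{I2.1.1} and expand $\Delta(R)-h^r\otimes R=0$. The terms
$h^r\otimes v^r$ cancel. The remaining second tensor factors are combinations
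of the independent monomials $v^iy^j$ with $i<r$. The coefficient of
$v^{r-1}y^0$ is
$$\sum_{i=0}^{r-1}h^{r-1-i}vh^i+h^{r-1}f_{r-1}(y)-f_{r-1}(0)h^r.$$
So this element is zero. Multiply it on the left by $h^{1-r}$.
\end{proof}

\begin{lemma}
\label{lem2.3}
Let $h\in G$ and $0\neq v\in\ker\epsilon$ satisfy
$\Delta(v)\in h\otimes v+H\otimes k[y]$. If $yv=\theta vy$ and $yh=\theta hy$
for a scalar $\theta$, then $\theta=1$.
\end{lemma}

\begin{proof}
Suppose $\theta\neq1$. For $\gamma\in k$ put $v_\gamma=v+\gamma h$. This is
nonzero, since $v\neq0$ and $\epsilon(v_\gamma)=\gamma$. Also
$yv_\gamma=\theta v_\gamma y$. Thus $v_\gamma$ and $y$ generate a
noncommutative domain which is a quotient of a quantum plane. By Lemma
\ref{lem1.2}(a,b) it is not a proper quotient. So for every $\gamma$ the
monomials $v_\gamma^iy^j$ are linearly independent.

In particular the subalgebra $A$ generated by $v$ and $y$ is a quantum plane.
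It has a character $\phi_\gamma$ with $\phi_\gamma(v)=\gamma$ and
$\phi_\gamma(y)=0$. Since $\Delta(A)\subseteq H\otimes A$, we obtain an algebra
map
$$\tau_\gamma=(\id\otimes\phi_\gamma)\Delta:A\to H.$$
As $\phi_\gamma$ agrees with $\epsilon$ on $k[y]$ and $\epsilon(v)=0$, the
counit axiom gives $\tau_\gamma(y)=y$ and $\tau_\gamma(v)=v_\gamma$. Apply
$\tau_\gamma$ to the element $R\in A$ of \eqref{I2.1.1}. Since
$\Delta(R)=h^r\otimes R$, we get
$$v_\gamma^r+\sum_{i<r}v_\gamma^if_i(y)=\phi_\gamma(R)\,h^r
=\Big(\gamma^r+\sum_{i<r}f_i(0)\gamma^i\Big)h^r.$$
For some $\gamma$ the right side is zero. This contradicts the linear
independence of the $v_\gamma^iy^j$.
\end{proof}

\section{Analysis of skew primitive elements}
\label{sec3}

The group $G$ acts on $P_g$ and on $P'_g:=P_g/k(g-1)$ by conjugation
$u\mapsto t^{-1}ut$. It fixes $g-1$, so an eigenvector of $t$ in $P'_g$ with
eigenvalue different from $1$ lifts to an eigenvector of $t$ in $P_g$.

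Call a nontrivial $z\in P_g$ {\it major} if its class in $P'_g$ is an
eigenvector of $g$ whose eigenvalue is $1$ or is not a root of unity. Such
elements arise as powers. Let $y\in P_g$ be nontrivial with $yg=\lambda gy$,
where $\lambda$ has finite order $p\geq2$. Then $y^p\in P_{g^p}$ by the quantum
binomial formula. It commutes with $g$, and it is nontrivial because
$k[y]\cap kG=k$. So $y^p$ is major.

\begin{lemma}
\label{lem3.1}
\begin{enumerate}
\item
Let $z\in P_X$ be major and let $y\in P_g$ be nontrivial. Then $z\in f(y)+kX$
for a polynomial $f$ of some degree $p\geq1$, and $X=g^p$.
\item
Major elements exist. They all have the same weight $X$, and $X\neq1$.
\item
$\dim P'_g\leq1$ for every $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda$ be the eigenvalue of $X$ on the class of $z$. Lemma
\ref{lem2.2} with $v=z$ gives
$(1+\lambda+\cdots+\lambda^{r-1})z\in k[y]+kX$. The scalar is nonzero since $z$
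is major. So $z\in f(y)+kX$, and $f$ is nonconstant because $z\notin kG$. Now
use Lemma \ref{lem1.5}(b).

(b) Choose a nontrivial $y\in P_g$ with $g\neq1$. Lemma \ref{lem2.2} with
$v=g^{-1}yg$ gives
$$\sum_{i=1}^rg^{-i}yg^i\in f(y)+kg$$
for some $r\geq1$ and some polynomial $f$. The left side lies in $P_g$, so
$\deg f\leq1$ by Lemma \ref{lem1.5}(b). Hence the classes of $g^{-i}yg^i$ for
$0\leq i<r$ span a nonzero $g$-stable subspace of $P'_g$. So $g$ has an
eigenvector in $P'_g$. By the remarks before the lemma, it has a lift which is
major or has a major power. In either case the weight is not $1$.

By (a), the weights of any two major elements are positive powers of each
other. Since $G\cong\ZZ$, they are equal.

(c) Assume $P'_g\neq0$ and fix a major $z\in P_X$. By (a) and (b), $X=g^p$ for
a unique $p\geq1$. Let $V_j$ be the span of all products of at most $j$
elements of $P_g$, so that $V_0=k$. For $j\geq1$ and $u\in V_j$ we have
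$\Delta(u)\in g^j\otimes u+H\otimes V_{j-1}$. On the other hand, every
$u\in z+kX$ is nonscalar and satisfies $\Delta(u)=X\otimes u+z\otimes1$. If such
a $u$ lies in $V_j\setminus V_{j-1}$, it follows that $g^j=X$, that is, $j=p$.
Therefore $z\notin V_{p-1}+kX$.

Choose a linear form $\psi$ on $H$ that vanishes on $V_{p-1}+kX$ and has
$\psi(z)=1$. By (a), $\psi(y^p)\neq0$ for every nontrivial $y\in P_g$. If
$y,y'\in P_g$ had linearly independent classes in $P'_g$, then
$\psi((ay+by')^p)$ would be a form of degree $p\geq1$ in $(a,b)$ with no zero
other than $(0,0)$. This is impossible.
\end{proof}

Fix a major element $z\in P_X$. After replacing $x$ by $x^{-1}$ if necessary,
$X=x^M$ with $M>0$.

\begin{proposition}
\label{prop3.2}
There are integers $s\geq0$ and $1<p_1<\cdots<p_s$ dividing $M$ with the
following properties, where $n_i=M/p_i$ and $g_i=x^{n_i}$. There are nontrivial
$y_i\in P_{g_i}$ and scalars $q_i,\alpha_i$ such that
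\begin{enumerate}
\item
every nontrivial skew primitive element lies in $P_X=kz+k(X-1)$ or in some
$P_{g_i}=ky_i+k(g_i-1)$;
\item
$y_ix=q_ixy_i$, and $q_i^{n_i}$ has order $p_i$;
\item
$y_i^{p_i}=z+\alpha_i(X-1)$.
\end{enumerate}
In particular $H$ is generated by $x^{\pm1},z,y_1,\dots,y_s$.
\end{proposition}

\begin{proof}
Let $g=x^n\neq X$ with $P'_g\neq0$. By Lemma \ref{lem3.1}(c), $x$ acts on $P'_g$
by a scalar $q$. There is no major element of weight $g$, so $q^n$ has finite
order $p\geq2$. In particular $q\neq1$, and there is a nontrivial $y\in P_g$
with $yx=qxy$. Then $y^p$ is major. So $np=M$, and $y^p\in k^\times z+k(X-1)$ by
Lemma \ref{lem3.1}(b,c). Rescaling $y$ makes the coefficient of $z$ equal to
$1$. Since $np=M$, only finitely many $g$ occur, and distinct $g$ give distinct
$p$.
\end{proof}

\section{Commutation of the generators}
\label{sec4}

Keep the notation of Proposition \ref{prop3.2} and assume $s\geq1$. Let $\Gamma$
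be the subgroup of $G$ generated by $g_1,\dots,g_s$. An element $u\in H$ {\it has
character} $\chi:\Gamma\to k^\times$ if $ut=\chi(t)tu$ for all $t\in\Gamma$. Let
$\chi_i$ be the character of $y_i$.

\begin{lemma}
\label{lem4.1}
\begin{enumerate}
\item
The elements $X$, $z$ and $y_i^{p_i}$ commute with $\Gamma$ and with every $y_j$.
The character $\chi_i$ has order $p_i$.
\item
$\chi_j(g_i)=1$ if and only if $\gcd(p_i,p_j)=1$.
\item
If $0\neq u\in P_h$ has character $\chi\neq1$, then $(h,\chi)=(g_\nu,\chi_\nu)$
for some $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\chi_j(g_j)$ has order $p_j$, both $X=g_j^{p_j}$ and $y_j^{p_j}$ commute
with $y_j$ and $g_j$. By Proposition \ref{prop3.2}(c), so does $z$, and hence so
does every $y_i^{p_i}$. Thus $\chi_i^{p_i}=1$, while $\chi_i(g_i)$ has order
$p_i$.

(b) Put $d=\gcd(p_i,p_j)$. We have $\chi_j(g_i)^{p_j}=1$ and
$\chi_j(g_i)^{p_i}=\chi_j(X)=1$. So $d=1$ implies $\chi_j(g_i)=1$. Conversely,
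$g_i^{p_i/d}=x^{M/d}=g_j^{p_j/d}$, and the value of $\chi_j$ on this element has
order $d$.

(c) By (a), $u\notin kz+kG$. So $u$ is a nontrivial element of some $P_{g_\nu}$,
and $\Gamma$ acts on $P'_{g_\nu}$ by $\chi_\nu$.
\end{proof}

\begin{proposition}
\label{prop4.2}
The integers $p_1,\dots,p_s$ are pairwise coprime, and $y_iy_j=y_jy_i$ for all
$i,j$.
\end{proposition}

\begin{proof}
Suppose that $\gcd(p_i,p_j)>1$ for some $i<j$, and choose such a pair with $i$
minimal. Write $y=y_i$, $g=g_i$ and $p=p_i$. For $m\geq0$ define
$$h_m=g^mg_j,\qquad\theta_m=\chi_i(h_m),\qquad
v_0=y_j,\qquad v_{m+1}=yv_m-\theta_mv_my.$$
Then $\epsilon(v_m)=0$, and $v_m$ has character $\chi_i^m\chi_j$. Since
$yh_m=\theta_mh_my$, we have
$$\Delta(y)(h_m\otimes v_m)-\theta_m(h_m\otimes v_m)\Delta(y)
=h_{m+1}\otimes v_{m+1}.$$
By induction,
\begin{equation}
\label{I4.2.1}\tag{I4.2.1}
\Delta(v_m)\in h_m\otimes v_m+H\otimes(k+ky+\cdots+ky^m).
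\end{equation}

Let $L_y$ and $R_y$ denote left and right multiplication by $y$. The scalars
$\theta_0,\dots,\theta_{p-1}$ run through all $p$th roots of unity. So, by Lemma
\ref{lem4.1}(a),
$$v_p=\prod_{m=0}^{p-1}(L_y-\theta_mR_y)(y_j)=y^py_j-y_jy^p=0.$$
Fix $m$ with $v_m\neq0$ and $v_{m+1}=0$, and write $v=v_m$ and $h=h_m$. Lemma
\ref{lem2.3} gives $\theta_m=1$. Thus $y$ commutes with both $v$ and $h$.

By \eqref{I4.2.1} we can write
$$\Delta(v)=h\otimes v+\sum_{d=0}^ec_d\otimes y^d,\qquad c_e\neq0,\quad
0\leq e\leq m;$$
the sum is nonzero because $c_0=v$ by the counit axiom. The top coefficient
$c_e$ has three properties. First, it has character
$\chi:=\chi_i^{m-e}\chi_j$, because conjugation by $\Gamma$ respects $\Delta$.
Second, the sum commutes with $\Delta(y)$, since $\Delta(v)$ and $h\otimes v$ do.
Comparing coefficients of $y^{e+1}$ gives $gc_e=c_eg$, so $\chi(g_i)=1$. Third,
comparing coefficients of $y^e$ in the last factor of
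$(\Delta\otimes\id)\Delta(v)=(\id\otimes\Delta)\Delta(v)$ gives
$\Delta(c_e)=h\otimes c_e+c_e\otimes g^e$. So $g^{-e}c_e$ is a nonzero skew
primitive element of weight $g_i^{m-e}g_j$ and character $\chi$.

If $e=m$, then $\chi_j(g_i)=1$, contrary to Lemma \ref{lem4.1}(b). So $e<m$. We
have $\chi\neq1$, because the order of $\chi_j$ exceeds that of $\chi_i$. By
Lemma \ref{lem4.1}(c), $g_i^{m-e}g_j=g_\nu$ and $\chi=\chi_\nu$ for some $\nu$.
Then $n_\nu>n_i$, so $\nu<i$. By the minimality of $i$, the order $p_\nu>1$ of
$\chi$ is prime to $p_ip_j$. But $\chi^{p_ip_j}=1$. This contradiction proves
the first assertion.

Now let $i\neq j$. By Lemma \ref{lem4.1}(b), $y_i$ commutes with $g_j$ and $y_j$
commutes with $g_i$. Hence $y_iy_j-y_jy_i\in P_{g_ig_j}$. This element has
character $\chi_i\chi_j$, whose order $p_ip_j$ is not one of the $p_\nu$. So it is
zero by Lemma \ref{lem4.1}(c).
\end{proof}

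\section{Proof of Theorem \ref{thm0.1} and Corollary \ref{cor0.2}}
\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
By Lemma \ref{lem1.3}, $H$ is not cocommutative, so Sections
\ref{sec2}--\ref{sec4} apply. By Lemmas \ref{lem1.4} and \ref{lem1.5}(a), the
elements $x^az^b$ with $a\in\ZZ$ and $b\geq0$ are linearly independent.

Suppose $s=0$. Then $H$ is generated by $x^{\pm1}$ and $z$, and
$x^{-1}zx=\zeta z+c(X-1)$ for some $\zeta\in k^\times$ and $c\in k$. This is a
defining relation, because it reduces every word to a combination of the
$x^az^b$. If $\zeta=1$, then $x\mapsto1$ maps $H$ onto $k[z]$. If $\zeta\neq1$, we
may choose $z$ so that $c=0$, and then $z\mapsto0$ maps $H$ onto $k[x^{\pm1}]$.
Both cases contradict $\Ext^1_H(k,k)=0$.

So $s\geq1$. Replacing $z$ by $y_1^{p_1}$, we may assume $\alpha_1=0$. By
Propositions \ref{prop3.2} and \ref{prop4.2}, $H$ is generated by
$x^{\pm1},y_1,\dots,y_s$, and these satisfy \eqref{I1.1.1}. We claim that
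\eqref{I1.1.1} are defining relations. By induction on the total degree in
$y_2,\dots,y_s$, they reduce every word to a combination of the monomials
$$x^a(y_1^{p_1})^b\,y_1^{e_1}\cdots y_s^{e_s},\qquad
a\in\ZZ,\quad b\geq0,\quad0\leq e_i<p_i.$$
In $H$ such a monomial has character $\chi_1^{e_1}\cdots\chi_s^{e_s}$. This
character determines $(e_1,\dots,e_s)$, since the orders of the $\chi_i$ are
pairwise coprime. A linear relation among the monomials therefore splits into
relations $(\sum c_{ab}x^az^b)\,y_1^{e_1}\cdots y_s^{e_s}=0$. As $H$ is a domain,
all $c_{ab}$ are zero. This proves the claim.

If every $\alpha_i$ were zero, then $y_i\mapsto0$ would map $H$ onto
$k[x^{\pm1}]$, again contradicting $\Ext^1_H(k,k)=0$. So
$\alpha_j\neq0=\alpha_1$ for some $j$, and in particular $s\geq2$. Conjugating
$y_i^{p_i}=z+\alpha_i(X-1)$ by $x$ gives
$$q_i^{p_i}\big(z+\alpha_i(X-1)\big)=q_1^{p_1}z+\alpha_i(X-1).$$
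Thus $q_i^{p_i}=q_1^{p_1}$ for all $i$, and $q_j^{p_j}=1$. Hence $q_i^{p_i}=1$ for
all $i$. Since $q_i^{n_i}$ has order $p_i$, so does $q_i$, and $\gcd(n_i,p_i)=1$.

Put $\ell=p_1\cdots p_s$. Then $\ell$ divides $M$, and $n=M/\ell$ is prime to
$\ell$ because it divides every $n_i$. By the Chinese remainder theorem there is
a primitive $\ell$th root of unity $q$ with $q^{\ell/p_i}=q_i$ for all $i$. The
generators of $H$ now have the defining relations and the coproducts of Example
\ref{ex1.1}. So $H\cong B(n,\{p_i\}_1^s,q,\{\alpha_i\}_1^s)$ as Hopf algebras,
with $\alpha_j\neq\alpha_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.2}]
(a) The list in \cite[Theorem 0.1]{GZ1} contains every affine Hopf domain of
GK-dimension two with $\Ext^1_H(k,k)\neq0$. Theorem \ref{thm0.1} covers the
remaining case.

(b) By definition, each of $N_5,N_7,N_{10},N_{21}$ is a Hopf domain of
GK-dimension two generated by $x^{\pm1}$ and two nontrivial skew primitive
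elements. Their weights act on them, modulo the coradical, with distinct
eigenvalues of orders $(5,5)$, $(7,7)$, $(10,5)$ and $(21,7)$ respectively. Such
a Hopf algebra is not cocommutative. By Proposition \ref{prop3.2} the two orders
are $p_i$ and $p_j$ with $i\neq j$. This contradicts Proposition \ref{prop4.2}.
\end{proof}

\end{document}
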